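\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\oM}{\overline M}
\newcommand{\pM}{\partial M}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\HW}{H_{\nabla,W}}

\begin{document}
\title[A Wiener criterion for essential self-adjointness]{A Wiener criterion for
essential self-adjointness of Schr\"odinger type operators on manifolds}
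\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a necessary and sufficient condition for the essential self-adjointness of a
semi-bounded Schr\"odinger operator $H_V$, and of each of its powers, on a wide class of
incomplete Riemannian manifolds. The condition says that the Cauchy boundary has zero
capacity with respect to the probability distribution of the ground state. It takes the
form of a divergent integral of Wiener type. The class contains all bounded inner uniform
domains, with potentials of either sign which are $O(\dist^{-2})$ and satisfy a Hardy
inequality.

Vanishing of the capacity is sufficient on every manifold, with no geometric assumptions,
and for all operators in vector bundles which are dominated by $H_V$. The proof replaces
cut-off functions by a uniqueness theorem for subsolutions of the heat equation. Combining
our results with the recent proof of Brennan's conjecture, we find the optimal multiple of
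the squared hyperbolic density which confines a particle in every simply connected plane
domain.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A quantum hamiltonian is normally given as a differential expression on test functions.
It determines the dynamics exactly when it is essentially self-adjoint, and for this
reason the property is also called quantum completeness. In dimension one, H.~Weyl's
alternative reduces the question to the behavior of solutions at an end point. In higher
dimensions there are many sufficient conditions but very few exact ones.

On a complete Riemannian manifold a semi-bounded Schr\"odinger operator with smooth
coefficients is always essentially self-adjoint. This is a special case of a theorem of
M.~Braverman, O.~Milatovic and M.~Shubin \cite[Theorem 2.13]{BMS}. So for such operators
the whole problem lies at the Cauchy boundary. As noted in \cite[Appendix D]{BMS},
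incompleteness can be compensated, and two mechanisms for this are known. The potential
may form a barrier: in a smooth bounded domain it suffices that $V\ge\frac34\delta^{-2}$,
where $\delta$ is the distance to the boundary. Or the boundary may be thin: the Laplacian
does not notice the removal of a submanifold of codimension at least $4$. The two
mechanisms have been studied by different methods. For a general critical potential at a
rough boundary, no exact condition seems to have been known.

We show that there is only one mechanism. Let $\varphi$ be the ground state and put
$d\om=\varphi^2d\mu$. For the barrier above, $\varphi\asymp\delta^{3/2}$, so the layer
$\{\delta<r\}$ has $\om$-measure of order $r^4$. Thus in both cases the boundary has
codimension $4$ with respect to $\om$. The precise condition is that its capacity with
respect to $\om$ vanishes, and for the $k$-th power of the operator the number $4$ is
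replaced by $4k$.

We prove that this condition is sufficient in complete generality. We prove that it is
necessary when $\om$ is doubling and the heat kernel has a Gaussian upper bound, and we
derive these two properties from simple assumptions on the manifold and the potential.

The usual way to prove essential self-adjointness is to multiply a deficiency vector by
cut-off functions. For a sharp result on the $k$-th power one would need cut-off functions
with $2k$ controlled derivatives, and these are not available near a general Cauchy
boundary. We apply the heat semigroup to the deficiency vector instead. By Kato's
inequality, the modulus of the result is a subsolution of the heat equation, and its mass
enters from the boundary at time zero. We follow this mass backward in time and remove it,
one scale after another, at a total cost bounded by the capacity. No derivatives of the
metric or the potential enter.

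We do not treat operators which are unbounded below or have a non-scalar principal symbol,
and we do not claim necessity on arbitrary manifolds. The standard facts which we use are
collected in Appendix~\ref{A}.

\section{Main results}

\subsection{The setting}
Let $M$ be a connected Riemannian manifold without boundary, with a positive smooth
measure $d\mu$. Denote by $\varrho$ the distance, by $\oM$ the metric completion, and by
$\pM=\oM\setminus M$ the Cauchy boundary. Put $\delta(x)=\varrho(x,\pM)$, so that
$\delta=\infty$ if $M$ is complete. Balls $B(x,r)$ are open and are taken in $\oM$.
Measures on $M$ are extended to $\oM$ by zero.

Let $\Delta=d^*d\ge0$. We consider the operators
\[
   H_V=\Delta+V,\qquad \HW=\n^*\n+W .
\]
Here $V$ is a smooth real function such that $H_V$ is semi-bounded below on
$C_c^\infty(M)$. Further, $\n$ is a Hermitian connection on a Hermitian vector bundle $E$,
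and $W$ is a Hermitian endomorphism of $E$. We take $W$ smooth unless stated otherwise.
If $W\ge V$, then $\HW$ is semi-bounded too, see \eqref{E:gs}.

\begin{Def}
Let $s>0$. A semi-bounded operator $\HW$ is \emph{complete of order $s$} if
$C_c^\infty(E)$ is a core for $(A+b)^s$, where $A$ is the Friedrichs extension and $b$ is
any constant with $A+b\ge1$.
\end{Def}

For an integer $k$, completeness of order $k$ means exactly that $\HW^k$ is essentially
self-adjoint on $C_c^\infty(E)$.

We call $d\om=h^2d\mu$ a \emph{reference measure} for $H_V$ if
\begin{equation}\label{E:ref}
   h\in C^\infty(M)\cap L^2(M),\qquad h>0,\qquad H_Vh\ge-b_0h
\end{equation}
for some constant $b_0$. Such measures always exist: apply the resolvent of the Friedrichs
extension to a non-negative test function. If there is a ground state, it can serve as
$h$.

\begin{Def}
Put $r_j=2^{-j}$. A finite family $f_0,\dots,f_J$ of non-negative Borel functions on $M$
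is \emph{admissible} if
\[
   \sum_j\ \inf_{B(\xi,r_j)\cap M}f_j\ \ge\ 1\qquad\text{for all }\xi\in\pM .
\]
The \emph{capacity} $\Cp_s(\pM,\om)$ is the infimum of the \emph{cost}
$\sum_j r_j^{-4s}\int f_j^2\,d\om$ over all admissible families.
\end{Def}

Our first result holds on every manifold.

\begin{Thm}\label{T:suff}
Let $\om$ be a reference measure for $H_V$ with $\Cp_s(\pM,\om)=0$. Then every operator
$\HW$ with $W\ge V$ is complete of order $s$.
\end{Thm}

For $s=1$ we can allow singular potentials. We also obtain the property which appears in
Conjecture~P of \cite[Appendix B]{BMS}.

\begin{Thm}\label{T:pos}
Let $\om$ be as in \eqref{E:ref}, with $\Cp_1(\pM,\om)=0$, and let $b>b_0$.
\begin{enumerate}
\item If $u\in L^2(M)$ is real and $(H_V+b)u\ge0$ as a distribution, then $u\ge0$.
\item If $W\in L^2_{\loc}$ and $W\ge V$, then $\HW$ is essentially self-adjoint on
$C_c^\infty(E)$.
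\end{enumerate}
\end{Thm}

Both theorems are proved in Sect.~\ref{S:suff}. The following tests make them effective.

\begin{Cor}\label{C:tests}
We have $\Cp_s(\pM,\om)=0$ in each of the following cases.
\begin{enumerate}
\item $M$ is complete.
\item $\displaystyle\int_0^1\frac{r^{4s-1}\,dr}{\om(\{\delta<r\})}=\infty$.
\item $\pM$ is compact and has finite Hausdorff measure of codimension $4s$. That is, for
some $C$ it has covers by arbitrarily small balls $B(\xi_l,\rho_l)$ with
$\sum_l\rho_l^{-4s}\om(B(\xi_l,2\rho_l))\le C$.
\end{enumerate}
\end{Cor}

\begin{proof}
Case (1) is trivial. In case (2) take $f_j=a_j1_{\{\delta<r_j\}}$ with $\sum a_j=1$. The
best choice of the $a_j$ gives the cost
$\big(\sum_{j\le J}r_j^{4s}/\om(\{\delta<r_j\})\big)^{-1}$, which tends to $0$ as
$J\to\infty$. In case (3) pass to a finite subcover. Let $f_j$ be the indicator function
of the union of those $B(\xi_l,2\rho_l)$ for which $r_j\le\rho_l<2r_j$. This family is
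admissible and costs at most $16^sC$. The average of $N$ such families, which use disjoint
sets of indices $j$, costs at most $16^sC/N$.
\end{proof}

For the converse we need a regularity assumption.

\subsection*{Assumption A}
The completion $\oM$ is compact, and the Friedrichs extension of $H_V$ has a positive
eigenfunction $\varphi$. The measure $d\om=\varphi^2d\mu$ is doubling, that is,
$\om(B(x,2r))\le C\om(B(x,r))$ for all $x\in\oM$ and $r>0$. The heat kernel of the weighted
manifold $(M,\om)$ satisfies
\begin{equation}\label{E:gauss}
   p_t(x,y)\le\frac{C}{\om(B(x,\sqrt t))}\exp\Big(-\frac{\varrho(x,y)^2}{Ct}\Big),
   \qquad 0<t\le1 .
\end{equation}

The following criterion is our main result.

\begin{Thm}\label{T:main}
Let Assumption~A hold and let $s>0$. The following are equivalent.
\begin{enumerate}
\item $H_V$ is complete of order $s$.
\item For every Borel probability measure $\nu$ on $\pM$,
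\begin{equation}\label{E:wiener}
   I_s(\nu):=\int_0^1\!\int_{\pM}
   \frac{\nu(B(\xi,r))}{\om(B(\xi,r))}\,d\nu(\xi)\;r^{4s-1}\,dr\ =\ \infty .
\end{equation}
\item $\Cp_s(\pM,\om)=0$.
\item Every operator $\HW$ with $W\ge V$ is complete of order $s$.
\end{enumerate}
\end{Thm}

The proof is given in Sect.~\ref{S:main}. Together with Theorem~\ref{T:pos} it gives

\begin{Cor}\label{C:jorgens}
Let Assumption~A hold. If $H_V$ is essentially self-adjoint, then so is $\HW$ for every
connection $\n$ and every $W\in L^2_{\loc}$ with $W\ge V$.
\end{Cor}

Assumption~A follows from conditions which can be checked directly.

\subsection*{Assumption B}
The completion $\oM$ is compact, $\pM\neq\emptyset$, and there are constants
$\Lambda,C,\eta_0,\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(B1)] $M$ is \emph{uniform}. That is, any $x,y\in M$ are joined by a curve of length
at most $\Lambda\varrho(x,y)$, at each point of which $\Lambda\delta$ is at least the
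length of the shorter of the two subarcs.
\item[(B2)] On all balls $B=B(x,r)$ with $r\le\eta_0\delta(x)$ we have
\[
   \mu(B(x,2r))\le C\mu(B),\qquad
   \inf_{a\in\RR}\int_B|f-a|^2d\mu\le Cr^2\int_B|df|^2d\mu .
\]
\item[(B3)] $|V|\le C\delta^{-2}$, and
$(H_Vu,u)\ge\eps_0\|u/\delta\|^2-C\|u\|^2$ for all $u\in C_c^\infty(M)$.
\end{enumerate}

\begin{Thm}\label{T:hardy}
Assumption~B implies Assumption~A. Hence the criterion of Theorem~\ref{T:main} holds under
Assumption~B.
\end{Thm}

The proof is given in Sect.~\ref{S:hardy}.

\begin{rem}
Condition (B1) holds for bounded Lipschitz and NTA domains, for the von Koch snowflake and
for the slit disc. It also holds for the complement of a closed submanifold of codimension
at least $2$ in a closed manifold. Condition (B2) is automatic in all these cases, and it
is preserved when the metric and the measure are replaced by comparable ones. The measure
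$\mu$ need not be finite. In (B3) no symmetry, sign or asymptotic behavior of $V$ is
required. If $|V|\le C\delta^{-2}$ and $H_V$ is merely semi-bounded, then (B3) holds for
$V+\eps\tilde\delta^{-2}$ with any $\eps>0$, where $\tilde\delta\asymp\delta$ is smooth.
\end{rem}

Our last result allows an arbitrarily wild boundary. Let $\Omega\subsetneq\CC$ be a simply
connected domain with the Euclidean metric and measure. Let $\lambda|dz|$ be its hyperbolic
metric of curvature $-1$. Recall that $\frac1{2\delta}\le\lambda\le\frac2\delta$.

\begin{Thm}\label{T:plane}
Let $k\ge1$ be an integer and put $c_k=(4k-2)(4k-3)$.
\begin{enumerate}
\item If $c>c_k$ and $W\ge c\lambda^2$, then $\HW^k$ is essentially self-adjoint, for
every $\Omega$.
\item If $-\frac14<c<c_k$ and $\Omega$ is the slit disc, then $(\Delta+c\lambda^2)^k$ is
not essentially self-adjoint.
\end{enumerate}
\end{Thm}

In particular, the universal constant for $k=1$ is $2$, while for the disc it is $3/4$. We
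do not know what happens at $c=c_k$. Part (1) uses Brennan's conjecture, which was proved
in the preprint \cite{OA} (see also \cite{BIPS}). Nothing else in this paper depends on
that result.

\subsection{Most recent history}
Case (1) of Corollary~\ref{C:tests} recovers known theorems. They go back to M.~Gaffney
\cite{Ga}, and for powers to H.~O.~Cordes \cite{Co} and P.~Chernoff \cite{Ch}; see also
\cite{BMS,MT}. Conjecture~P for complete manifolds was proved by S.~Pigola, D.~Valtorta and
G.~Veronelli \cite{PVV}.

Sufficient conditions of barrier type were given by A.~G.~Brusentsev \cite{Br}, G.~Nenciu
and I.~Nenciu \cite{NN}, O.~Milatovic and F.~Truc \cite{MT}, and D.~Prandi, L.~Rizzi and
M.~Seri \cite{PRS}. They rest on Agmon estimates and Hardy inequalities. D.~W.~Robinson
\cite{Ro} studied what this method gives in uniform domains.

For a closed set removed from $\RR^n$, the criterion in terms of Bessel capacity is
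classical \cite{AH,HKM}. After work of J.~Masamune \cite{Ma}, it was extended by M.~Hinz,
J.~Masamune and K.~Suzuki \cite{HMS} to the Laplacian on the complement of a closed set in
a complete manifold and in certain metric measure spaces. To our knowledge this is the
closest earlier exact result. It needs an ambient space in which potentials can be
truncated inside the domain of the Laplacian. Conditions of Hausdorff type for sets removed
from a complete manifold appear also in \cite{PVV,BLV}. For a general Cauchy boundary,
A.~Bisterzo and G.~Veronelli \cite{BV} gave conditions of Minkowski type.

The stability statement in Corollary~\ref{C:jorgens} answers, under Assumption~A, a
question which goes back to K.~J\"orgens (see \cite{Cy}). That essential self-adjointness
implies the positivity property of Theorem~\ref{T:pos} is obtained in \cite{BLV}, for
$V=0$, under an additional density hypothesis.

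Several of our tools are borrowed. The integral \eqref{E:wiener} is a weighted form of
Wolff's energy \cite{HW}, and our capacity is modeled on Besov capacities
\cite[Ch.~4]{AH}. Lemma~\ref{L:takeda} is a form of M.~Takeda's inequality \cite{Ta}. Heat
kernel bounds relative to the ground state go back to E.~B.~Davies and B.~Simon \cite{DS}.
Theorem~\ref{T:hardy} is close to results of A.~Ancona \cite{An}, of S.~Filippas,
L.~Moschini and A.~Tertikas \cite{FMT}, and of P.~Gyrya and L.~Saloff-Coste \cite{GS}. The
main new step is Proposition~\ref{P:uniq}.

\section{Some examples}

\subsection{Example: an isolated singularity}
Let $M$ be a closed manifold of dimension $n\ge2$ with one point $o$ removed, and let $V$
be any potential satisfying (B3). There is only one probability measure on $\pM$. Hence
$H_V$ is complete of order $s$ if and only if
\[
   \int_0^1\Big(\int_{B(o,r)}\varphi^2\,d\mu\Big)^{-1}r^{4s-1}\,dr=\infty .
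\]
For $V=0$ and $n\ge3$ we have $\varphi=1$, and we recover the condition $n\ge4s$.

\subsection{Example: a barrier at a smooth boundary}\label{SS:barrier}
Let $M\subset\RR^n$ be a smooth bounded domain. Let $\alpha=2k-\frac12$ and
$c=\alpha(\alpha-1)=(2k-1)^2-\frac14$. Near the boundary
\[
   (\Delta+c\delta^{-2})\delta^\gamma
   =\big(c-\gamma(\gamma-1)\big)\delta^{\gamma-2}+O(\delta^{\gamma-1}),
\]
so $h=\delta^\alpha-\delta^{\alpha+1/2}$ is a supersolution there. Extending $h$ to a
smooth positive function, we get a reference measure with
$\om(\{\delta<r\})\asymp r^{4k}$. Thus $\HW^k$ is essentially self-adjoint whenever
$W\ge c\delta^{-2}$ near the boundary. For $k=1$ this is the constant $3/4$.

\subsection{Example: a barrier with a fractal defect}
Keep the notation of Sect.~\ref{SS:barrier} and let $n\ge3$. Fix a non-empty compact set
$K\subset\pM$ and a number $0<\beta<1$. Let $\delta_K$ be Whitney's regularized distance to
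$K$. Let $\varphi>0$ be smooth and equal to $\delta^\alpha\delta_K^{-\beta}$ near the
boundary, and put $V=-\Delta\varphi/\varphi$. Then $|V|\le C\delta^{-2}$, and
$\delta^2V\to c$ at each point of $\pM\setminus K$. We claim that
\begin{quote}
$H_V^k$ is essentially self-adjoint if and only if $K$ has zero Riesz capacity for the
kernel $|x|^{-(n-1-2\beta)}$.
\end{quote}

On the normal segment at $\xi\in\pM$ we have
$\varphi^2\asymp w(t)=t^{2\alpha}(t+\dist(\xi,K))^{-2\beta}$, and
$tw'/w\ge2\alpha-2\beta>1$. Integration by parts gives
$\int f^2t^{-2}w\,dt\le C\int|f'|^2w\,dt$ for test functions $f$, and (B3) follows. Since
$\om(\{\delta<r\})=o(r^2)$, the function $\varphi$ lies in the form domain, and so it is
the ground state. Finally,
\[
   \om(B(\xi,r))\asymp r^{n+4k-1}(r+\dist(\xi,K))^{-2\beta}.
\]
Suppose $\nu$ charges a compact set disjoint from $K$. The Cauchy--Schwarz inequality shows
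that $\int\nu(B(\xi,r))\,d\nu$, taken over that set, is at least a multiple of $r^{n-1}$.
Hence $I_k(\nu)=\infty$. If $\nu$ is carried by $K$, then $I_k(\nu)$ is finite exactly when
$\iint|\xi-\xi'|^{-(n-1-2\beta)}d\nu\,d\nu$ is finite. This proves the claim.

\section{A uniqueness theorem for the heat equation}

In this section $\om$ is any finite positive smooth measure on $M$, and all norms are those
of $L^2(\om)$. Let $P_t$ be the heat semigroup of $(M,\om)$ and $p_t$ its kernel, see
Sect.~\ref{SS:heat}. For $S\subset M$ put $S^\rho=\{x\in M:\varrho(x,S)<\rho\}$.

\begin{Prop}\label{P:uniq}
Let $0<\tau_i\le4^{-i}$, and let $F_i\in L^2(\om)$, $i=0,1,\dots$, be non-negative
functions such that
\begin{enumerate}
\item $F_i\le P_{\tau_i}F_{i+1}$;
\item $F_i\to0$ uniformly on compact subsets of $M$;
\item $\sum_i r_i^{4s}\|F_i\|^2<\infty$.
\end{enumerate}
If $\Cp_s(\pM,\om)=0$, then $F_0=0$.
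\end{Prop}

We need three lemmas.

\begin{Lem}\label{L:takeda}
For every Borel set $S\subset M$ and all $\rho,t>0$,
\[
   \int_SP_t1_{M\setminus S^\rho}\,d\om\ \le\ 8e^{-\rho^2/16t}\,\om(S^\rho).
\]
\end{Lem}

\begin{proof}
Put $v(t)=P_t1_{M\setminus S^\rho}$. Then $0\le v\le1$, so we may assume $t\le\rho^2$. Fix
$a>0$. Define $\zeta$ as a function of $r=\varrho(\cdot,S)$: it equals $e^{a(\rho/2-r)}$
for $r\le\rho/2$, and $(2-2r/\rho)_+$ for $r\ge\rho/2$. It is bounded and Lipschitz, and
$|d\zeta|^2\le a^2\zeta^2+4\rho^{-2}1_{S^\rho}$ almost everywhere. Therefore
\[
   \frac d{dt}\|\zeta v\|^2=-2\|d(\zeta v)\|^2+2\|v\,d\zeta\|^2
   \le2a^2\|\zeta v\|^2+8\rho^{-2}\om(S^\rho).
\]
Since $\zeta v(0)=0$, Gronwall's inequality gives
\[
   e^{a\rho}\int_Sv(t)^2d\om\le\|\zeta v(t)\|^2\le4(a\rho)^{-2}e^{2a^2t}\om(S^\rho).
\]
With $a=\rho/4t$ we get $\int_Sv(t)^2d\om\le64e^{-\rho^2/8t}\om(S^\rho)$. It remains to
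apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{Lem}\label{L:jump}
Let $\psi,\psi'\ge0$ be bounded Borel functions such that $\psi(y)\le\psi'(x)$ whenever
$\varrho(x,y)<\rho$. Then for $0\le F\in L^2(\om)$,
\[
   \iint\big(\psi(y)-\psi'(x)\big)_+\,p_t(x,y)F(y)\,d\om(x)\,d\om(y)
   \le3e^{-\rho^2/32t}\|\psi'\|\,\|F\| .
\]
\end{Lem}

\begin{proof}
We have
\[
   \big(\psi(y)-\psi'(x)\big)_+^2\le\int_0^\infty2a\,1_{\{\psi'(x)\le a<\psi(y)\}}\,da .
\]
If $S=\{\psi>a\}$, then $S^\rho\subset\{\psi'>a\}$. By Lemma~\ref{L:takeda},
\[
   \iint\big(\psi(y)-\psi'(x)\big)_+^2\,p_t\,d\om\,d\om
   \le8e^{-\rho^2/16t}\int_0^\infty2a\,\om(\{\psi'>a\})\,da
   =8e^{-\rho^2/16t}\|\psi'\|^2 .
\]
Also $\iint F(y)^2p_t\,d\om\,d\om\le\|F\|^2$. Now use the Cauchy--Schwarz inequality for
the measure $p_t\,d\om\,d\om$.
\end{proof}

\begin{Lem}\label{L:exhaust}
If $\Cp_s(\pM,\om)=0$, then there are finite families $0\le f_j\le1$ of arbitrarily small
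cost such that
\begin{equation}\label{E:adm}
   \sum_j\ \inf_{B(x,r_j)\cap M}f_j\ge1\quad
   \text{for all $x$ outside a compact subset of $M$.}
\end{equation}
\end{Lem}

\begin{proof}
Take an admissible family $g_0,\dots,g_J$ of small cost, and put $f_{j+1}=\min(g_j,1)$.
This multiplies the cost by at most $16^s$. If $\varrho(x,\xi)<r_{J+1}$, then
$B(x,r_{j+1})\subset B(\xi,r_j)$ for $j\le J$. So the inequality in \eqref{E:adm} holds
when $\delta(x)<r_{J+1}$.

Let $l=J+3$. Add the function $f_l=1_{M\setminus K}$, where $K\subset M$ is compact and so
large that $r_l^{-4s}\om(M\setminus K)$ is small. The remaining $f_j$ are zero. Now the
inequality holds outside $Z=\{x\in K^{r_l}:\delta(x)\ge4r_l\}$. Cover $K$ by finitely many
balls $B(y,r_l/2)$. Then the balls $B(y,3r_l/2)$ cover $Z$, and those which meet $Z$ have
$\delta(y)>3r_l/2$. By the Hopf--Rinow argument such balls are relatively compact in $M$.
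Hence so is $Z$.
\end{proof}

\subsection{Proof of Proposition \ref{P:uniq}}
Take a family as in Lemma~\ref{L:exhaust} and extend it by zero to all $j\ge0$. For
$i\ge j$ put
\[
   \rho_{j,i}=r_j\big(1-2^{-(i-j)/2}\big),\qquad \psi_{j,j}=f_j,\qquad
   \psi_{j,i}(x)=\inf_{B(x,\rho_{j,i})\cap M}f_j\quad(i>j).
\]
These functions are Borel (upper semicontinuous for $i>j$), and $\psi_{j,i}\le f_j$. By the
triangle inequality, $\psi_{j,i+1}(y)\le\psi_{j,i}(x)$ whenever
\begin{equation}\label{E:step}
   \varrho(x,y)<\rho_{j,i+1}-\rho_{j,i}=(1-2^{-1/2})\,2^{(i-j)/2}\,r_i .
\end{equation}
Define
\[
   \Psi_i=\min\Big(1,\sum_{j\le i}\psi_{j,i}\Big),\qquad m_i=\int(1-\Psi_i)F_i\,d\om .
\]
Since $\rho_{j,i}<r_j$, it follows from \eqref{E:adm} that for large $i$ we have $\Psi_i=1$
outside a fixed compact set. By hypothesis (2), $m_i\to0$.

For all $x,y\in M$,
\[
   1-\Psi_i(x)\le1-\Psi_{i+1}(y)+f_{i+1}(y)
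   +\sum_{j\le i}\big(\psi_{j,i+1}(y)-\psi_{j,i}(x)\big)_+ .
\]
Multiply this by $p_{\tau_i}(x,y)F_{i+1}(y)$ and integrate in both variables. By
hypothesis (1), the left side gives at least $m_i$. On the right we use
$\int p_{\tau_i}(x,y)\,d\om(x)\le1$, and Lemma~\ref{L:jump} with \eqref{E:step} and
$\tau_i\le r_i^2$. We obtain, with absolute constants $C,c>0$,
\[
   m_i\le m_{i+1}+C\sum_{j\le i+1}\exp(-c\,2^{i+1-j})\,\|f_j\|\,\|F_{i+1}\| .
\]
Also $\int F_0\,d\om\le m_0+\|f_0\|\|F_0\|$. Summation over $i$ gives
\[
   \int F_0\,d\om\le C\sum_{0\le j\le i}4^{s(i-j)}\exp(-c\,2^{i-j})\,
   \big(r_j^{-2s}\|f_j\|\big)\big(r_i^{2s}\|F_i\|\big).
\]
The sequence $4^{sl}\exp(-c2^l)$, $l\ge0$, is summable. By Young's inequality,
\[
   \int F_0\,d\om\le C_s\Big(\sum_jr_j^{-4s}\|f_j\|^2\Big)^{1/2}
   \Big(\sum_ir_i^{4s}\|F_i\|^2\Big)^{1/2}.
\]
The first factor is arbitrarily small and the second is finite. Hence $F_0=0$.
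\hfill$\square$

\section{Proof of Theorems \ref{T:suff} and \ref{T:pos}}\label{S:suff}

Multiplication by $h$ is a unitary map from $L^2(E,\om)$ to $L^2(E,\mu)$ which preserves
$C_c^\infty(E)$. By the Leibniz rule,
\begin{equation}\label{E:gs}
   h^{-1}(\HW+b)h=\n^{*_\om}\n+Q,\qquad Q=W+b+\frac{\Delta h}h,
\end{equation}
where $*_\om$ denotes the formal adjoint with respect to $\om$. If $W\ge V$, then
$Q\ge b-b_0$. In this section we work in $L^2(E,\om)$, and $A$ denotes the Friedrichs
extension of \eqref{E:gs}.

\subsection{Proof of Theorem \ref{T:suff}}
Take $b=b_0+1$, so that $A\ge1$. We must show that $A^sC_c^\infty(E)$ is dense. Let
$u\in L^2$ be orthogonal to it, and put $U(t)=A^se^{-tA}u$.

Define a distribution on $\RR\times M$ by
\[
   \langle\mathbf U,\Phi\rangle=\int_0^\infty\big(e^{-tA}u,A^s\Phi(t)\big)\,dt,
   \qquad\Phi\in C_c^\infty(\RR\times M,E).
\]
It equals $U(t)$ for $t>0$ and vanishes for $t<0$. Integration in $t$ gives
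\begin{equation}\label{E:heat}
   \langle\mathbf U,(-\partial_t+A)\Phi\rangle=\big(u,A^s\Phi(0)\big).
\end{equation}
The right side is zero, so $\mathbf U$ solves the heat equation on all of $\RR\times M$. By
parabolic regularity $\mathbf U$ is smooth. Therefore $U(t)\to0$ uniformly on compact sets
as $t\to0$.

Put $t_i=4^{-i}$, $\tau_i=t_i-t_{i+1}$ and $F_i=|U(t_i)|$. We have just checked
hypothesis (2) of Proposition~\ref{P:uniq}. Hypothesis (1) follows from
$U(t_i)=e^{-\tau_iA}U(t_{i+1})$ and the domination inequality \eqref{E:dom}.
Hypothesis (3) follows from the spectral theorem, because
\begin{equation}\label{E:square}
   \sup_{a>0}\ \sum_i(t_ia)^{2s}e^{-2t_ia}<\infty .
\end{equation}
Hence $A^se^{-A}u=0$, and so $u=0$. \hfill$\square$

\subsection{Proof of Theorem \ref{T:pos}}
(1) Use \eqref{E:gs} for the scalar operator $H_V$, so that $A\ge b-b_0>0$. Put $v=-u/h$
and $U(t)=Ae^{-tA}v$. By assumption there is a positive Radon measure $\sigma$ on $M$ such
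that $(v,A\phi)=-\int\phi\,d\sigma$ for all $\phi\in C_c^\infty(M)$. Define $\mathbf U$ as
above, with $s=1$ and $v$ in place of $u$. The right side of \eqref{E:heat} becomes
$-\int\Phi(0)\,d\sigma$.

Let $0\le\chi\in C_c^\infty(M)$ be equal to $1$ near a given compact set $K$. For $t>0$ let
$Z(t)\ge0$ be the integral of the heat kernel of $A$ against $\chi\sigma$, and put $Z(t)=0$
for $t\le0$. Then $Z$ is locally integrable and
$\langle Z,(-\partial_t+A)\Phi\rangle=\int\chi\Phi(0)\,d\sigma$. So $\mathbf U+Z$ solves
the heat equation near $\RR\times K$. It is therefore smooth there, and it vanishes for
$t<0$. Since $U\le U+Z$, the positive part $U(t)_+$ tends to $0$ uniformly on $K$.

Fix $t_0\in(0,1]$ and put $t_i=4^{-i}t_0$, $F_i=U(t_i)_+$. Since $e^{-tA}$ preserves
positivity, \eqref{E:dom} and \eqref{E:square} show that Proposition~\ref{P:uniq} applies.
Thus $U(t)\le0$ for $0<t\le1$, and then for all $t>0$. Hence
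$v=\lim_{\eps\to0}\int_\eps^\infty U(t)\,dt\le0$.

(2) The operator $\HW+b$ is strictly positive on $C_c^\infty(E)$, so it suffices to show
that it annihilates no non-zero $u\in L^2(E)$. For such a $u$ we have
$\n^*\n u=-(W+b)u\in L^1_{\loc}$. The Kato inequality \cite[Theorem 5.7]{BMS} states that
then $\Delta|u|\le\operatorname{Re}\langle\n^*\n u,\operatorname{sign}u\rangle$. Hence
$(H_V+b)|u|\le0$, and $u=0$ by part (1). \hfill$\square$

\section{Proof of Theorem \ref{T:main}}\label{S:main}

The ground state measure is a reference measure, so (3) implies (4) by
Theorem~\ref{T:suff}. Clearly (4) implies (1). It remains to prove that (1) implies (2) and
that (2) implies (3).

Let $e_0$ be the eigenvalue of $\varphi$. Let $L$ be the Friedrichs extension of
$\varphi^{-1}(H_V-e_0+1)\varphi$ in $L^2(\om)$. By \eqref{E:gs} we have
$e^{-tL}=e^{-t}P_t$. The constant function $1$ lies in the domain of $L$, and $L1=1$. For a
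probability measure $\nu$ on $\pM$ put
\[
   w(r)=\int\frac{\nu(B(\xi,r))}{\om(B(\xi,r))}\,d\nu(\xi),
\]
so that $I_s(\nu)=\int_0^1r^{4s-1}w(r)\,dr$. By the doubling property, $w(r)\le Cw(r')$
for $r\le r'\le2r$, and $w$ is bounded on $[\frac14,\infty)$.

\subsection{Proof that (1) implies (2)}
Suppose that $I_s(\nu)<\infty$. For $0<\eps<\frac14$ put
\[
   \nu_\eps(x)=\int\frac{1_{B(\xi,\eps)}(x)}{\om(B(\xi,\eps))}\,d\nu(\xi),
   \qquad u_\eps=L^{-s}\nu_\eps .
\]
Then $\int\nu_\eps\,d\om=1$, and $\nu_\eps$ vanishes where $\delta\ge\eps$. By the spectral
theorem,
\begin{equation}\label{E:norm}
   \|u_\eps\|^2=\frac1{\Gamma(2s)}\int_0^\infty t^{2s-1}e^{-t}
   (P_t\nu_\eps,\nu_\eps)\,dt .
\end{equation}
We show that this is bounded uniformly in $\eps$.

For $t\le\eps^2$ we have $(P_t\nu_\eps,\nu_\eps)\le\|\nu_\eps\|^2\le Cw(2\eps)$. These $t$
contribute at most $C\eps^{4s}w(2\eps)\le CI_s(\nu)$.

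For $\eps^2\le t\le1$, the bound \eqref{E:gauss} and the doubling property give
\[
   (P_t\nu_\eps,\nu_\eps)\le C\iint
   \frac{e^{-c\varrho(\xi,\xi')^2/t}}{\om(B(\xi,\sqrt t))}\,d\nu(\xi)\,d\nu(\xi')
   \le C\sum_{l\ge0}e^{-c'4^l}\,w(2^l\sqrt t).
\]
These $t$ contribute at most
\[
   C\sum_{l\ge0}e^{-c'4^l}2^{-4sl}\int_0^{2^l}r^{4s-1}w(r)\,dr\le C(I_s(\nu)+1).
\]
The contribution of $t\ge1$ is bounded too, because $(P_t\nu_\eps,\nu_\eps)$ does not
increase with $t$.

So $u_\eps$ converges weakly to some $u\in L^2(\om)$ along a sequence $\eps\to0$. For
$\phi\in C_c^\infty(M)$ and small $\eps$ we have $(u_\eps,L^s\phi)=(\nu_\eps,\phi)=0$.
Hence $u$ is orthogonal to $L^sC_c^\infty(M)$. On the other hand
$(u_\eps,1)=(\nu_\eps,L^{-s}1)=1$, so $u\ne0$. Thus $H_V$ is not complete of order $s$.
\hfill$\square$

\subsection{Proof that (2) implies (3)}
Suppose that $\kappa=\Cp_s(\pM,\om)>0$. Put
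\[
   k_j(\xi,x)=\frac{(1-\varrho(\xi,x)/r_j)_+}{\om(B(x,r_j))} .
\]
For a finite family $g=(g_j)$ of bounded non-negative Borel functions define
$Tg\in C(\pM)$ by
\[
   Tg(\xi)=\sum_jr_j^{2s}\int k_j(\xi,x)g_j(x)\,d\om(x).
\]
If $Tg>1$ on $\pM$, then the functions
\[
   f_j(y)=r_j^{2s}\int_{B(y,2r_j)}\frac{g_j(x)}{\om(B(x,r_j))}\,d\om(x)
\]
form an admissible family, since $B(\xi,r_j)\subset B(y,2r_j)$ for $y\in B(\xi,r_j)$. By
Schur's test and the doubling property, $r_j^{-4s}\|f_j\|^2\le C_1\|g_j\|^2$. Hence
$\sum\|g_j\|^2\ge\kappa/C_1$.

It follows that the convex set $\{Tg:\sum\|g_j\|^2\le\kappa/2C_1\}$ does not meet the open
convex set $\{\phi\in C(\pM):\phi>1\}$. By the Hahn--Banach theorem they are separated by a
non-zero measure $\nu$. This measure is bounded below on the second set, so it is positive,
and we normalize it to have mass one. Then $\int Tg\,d\nu\le1$ on the first set.

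Put $K_j(x)=\int k_j(\xi,x)\,d\nu(\xi)$. Take $g_j$ to be a common multiple of
$r_j^{2s}K_j$ for $j\le J$, and let $J\to\infty$. We get
\[
   \sum_jr_j^{4s}\|K_j\|^2\le2C_1/\kappa .
\]
If $\xi'$ and $x$ lie in $B(\xi,r_j/4)$, then both $k_j(\xi,x)$ and $k_j(\xi',x)$ are at
least $c/\om(B(\xi,r_j/4))$. Therefore $\|K_j\|^2\ge c'w(r_j/4)$. So
$\sum_jr_j^{4s}w(r_j/4)<\infty$, and $I_s(\nu)<\infty$. \hfill$\square$

\section{Proof of \texorpdfstring{Theorem \ref{T:hardy}}{}}\label{S:hardy}

In this section Assumption~B holds, and $D$ is the diameter of $M$.

\subsection{The ground state}
By (B3), the form norm of $H_V$ controls $\|u/\delta\|$, and hence also $\|du\|$. The sets
$\{\delta\ge\eps\}$ are compact. By Rellich's theorem the form domain is therefore
compactly embedded in $L^2$. So there is a ground state $\varphi$, which is smooth and
positive. Put $d\om=\varphi^2d\mu$, and let $\mathcal F$ be the closure of $C_c^\infty(M)$
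in the norm $\big(\int(|df|^2+f^2)\,d\om\big)^{1/2}$. By \eqref{E:gs} and (B3),
\begin{equation}\label{E:hardy}
   \int\frac{f^2}{\delta^2}\,d\om\le C\int\big(|df|^2+f^2\big)\,d\om,
   \qquad f\in\mathcal F .
\end{equation}
Since $\varphi$ lies in the form domain, $1\in\mathcal F$. Hence every Lipschitz function
on $\oM$ belongs to $\mathcal F$.

Fix $\eta\in(0,\frac1{100})$ so small that the statements of Sect.~\ref{SS:local} hold on
all balls $B(x,r)$ with $r\le10\eta\delta(x)$. By the Harnack inequality, $\varphi$ is
comparable to a constant on each of them. So on these balls $\om$ is doubling and satisfies
the Sobolev inequality \eqref{E:sob}. Put $Q_x=B(x,\eta\delta(x))$.

The next lemma is a Carleson type estimate for $\varphi$.

\begin{Lem}\label{L:carleson}
For each $c>0$ there is $C$ with the following property. If $\xi\in\pM$, $z\in B(\xi,R)$
and $\delta(z)\ge cR$, then $\om(B(\xi,R))\le C\om(Q_z)$.
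\end{Lem}

\begin{proof}
Choose a maximal set of points $x_a$ for which the balls $\frac13Q_{x_a}$ are disjoint.
Then the balls $Q_{x_a}$ cover $M$. Call two of them neighbors if their doubles intersect.
By local doubling, each ball has a bounded number of neighbors, and neighbors have
comparable measure.

Let $0<\theta\le1$, and let $x\in B(\xi,2R)$ satisfy $\delta(x)\ge\theta R$. Join $z$ to
$x$ by a curve as in (B1). Its length is at most $3\Lambda R$. At arclength $\ell$ from the
nearer end,
\[
   \delta\ge\max\big(\ell/\Lambda,\ \min(c,\theta)R-\ell\big)\ge c'(\ell+\theta R).
\]
So the integral of $1/\delta$ along the curve is at most $C\log(2/\theta)$. Hence $x$ is
reached from $z$ by a chain of at most $C\log(2/\theta)$ successive neighbors. The number
of balls reached in $l$ steps grows at most exponentially in $l$, and so does the ratio of
their measures to $\om(Q_z)$. Therefore, for some $N$,
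\[
   \om\big(\{x\in B(\xi,2R):\delta(x)\ge\theta R\}\big)\le C\theta^{-N}\om(Q_z).
\]
Fix $p$ with $2p-2>N$. Summation over dyadic values of $\theta$ gives
\begin{equation}\label{E:weighted}
   \int_{B(\xi,2R)}(\delta/R)^{2p-2}\,d\om\le C\om(Q_z).
\end{equation}

Now let $\psi=\min\big(1,(2-\varrho(\cdot,\xi)/R)_+\big)$ and apply \eqref{E:hardy} to
$\psi^p$. Since $R\le D/c$, we get
\[
   X:=R^2\int\psi^{2p}\delta^{-2}\,d\om\le C_2\int_{B(\xi,2R)}\psi^{2p-2}\,d\om<\infty .
\]
Choose $\theta_0$ with $C_2\theta_0^2=\frac12$. Where $\delta\le\theta_0R\psi$ we have
$\psi^{2p-2}\le\theta_0^2R^2\psi^{2p}\delta^{-2}$, so this part of the right side is at
most $X/2$. Elsewhere $\psi^{2p-2}\le(\delta/\theta_0R)^{2p-2}$, and \eqref{E:weighted}
applies. Thus $X\le C\om(Q_z)$. Finally $\om(B(\xi,R))\le X$, because $\psi=1$ and
$\delta<R$ on $B(\xi,R)$.
\end{proof}

\begin{Lem}\label{L:doubling}
The measure $\om$ is doubling on $\oM$.
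\end{Lem}

\begin{proof}
It is enough to consider $x\in M$ and $\eta\delta(x)<r\le D$. Join $x$, by a curve as in
(B1), to a point at distance at least $D/3$. Let $z$ be the point of this curve at
arclength $r/8$ from $x$. Then $z\in B(x,r/2)$ and $\delta(z)\ge r/8\Lambda$.

Let $\xi\in\pM$ be a point nearest to $x$, and put $R=(2+1/\eta)r$. Then
$B(x,2r)\subset B(\xi,R)$, so $\om(B(x,2r))\le C\om(Q_z)$ by Lemma~\ref{L:carleson}. The
ball with center $z$ and radius $\min(r/2,\eta\delta(z))$ lies in $B(x,r)$. Its radius is
comparable to $\delta(z)$, because $\delta(z)<R$. By local doubling,
$\om(Q_z)\le C\om(B(x,r))$.
\end{proof}

\subsection{The Gaussian bound}
Put $v_r(x)=\om(B(x,r))$. By Lemma~\ref{L:doubling} there is $\gamma>0$ with
$v_r\le C(r/r')^\gamma v_{r'}$ for $r'\le r$. Choose $q>2$ so close to $2$ that
\eqref{E:sob} holds and $\gamma(1-2/q)<2$. By Sect.~\ref{SS:BCS} it suffices to prove
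\eqref{E:GN}. We may assume $r\le2D$, since $v_r$ does not change for larger $r$.

Put $\sigma(x)=\min(r,\eta\delta(x))$. Choose a maximal set of points $x_a$ for which the
balls $B(x_a,\sigma(x_a)/3)$ are disjoint. The balls $B_a=B(x_a,\sigma(x_a))$ cover $M$,
and their doubles have bounded overlap. On $B_a$ we have
$v_r\le C(r/\sigma(x_a))^\gamma\om(B_a)$. Hence \eqref{E:sob}, with $\om$ in place of
$\mu$, gives
\[
   \big\|fv_r^{\frac12-\frac1q}\big\|_{L^q(B_a)}^2
   \le C\frac{r^2}{\sigma(x_a)^2}\int_{2B_a}\big(\sigma(x_a)^2|df|^2+f^2\big)d\om
   \le C\int_{2B_a}\Big(r^2|df|^2+f^2+r^2\frac{f^2}{\delta^2}\Big)d\om .
\]
Sum over $a$, using $q\ge2$, and estimate the last term by \eqref{E:hardy}. This gives
\eqref{E:GN}. Hence \eqref{E:gauss} holds, and Theorem~\ref{T:hardy} is proved.
\hfill$\square$

\section{Proof of Theorem \ref{T:plane}}

Write $c=a(a-1)$ with $a>\frac12$. Then $c>c_k$ if and only if $a>4k-2$. Put
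$V=c\lambda^2$. Let $f:\DD\to\Omega$ be a conformal map, and denote area by $dS$. By
Koebe's theorem, $\delta(f(z))\asymp(1-|z|)|f'(z)|$.

\subsection{Proof of part (1)}
We use the following form of Brennan's conjecture \cite[Theorem 1.1]{OA}: for every
univalent function $f$ on $\DD$ and every $\eps>0$,
\begin{equation}\label{E:brennan}
   \int_0^{2\pi}|f'(re^{i\theta})|^{-2}\,d\theta\le C(1-r)^{-1-\eps},\qquad 0<r<1 .
\end{equation}
Define $h(f(z))=(1-|z|^2)^a$. A direct computation in the disc gives
\[
   H_Vh=a^2(1-|z|^2)\lambda^2h\ge0 .
\]
By the growth theorem, the image of $\{|z|<r\}$ has area $O((1-r)^{-4})$. Since $a>2$, it
follows that $h\in L^2(\Omega)$. So $d\om=h^2dS$ is a reference measure.

The distortion theorem shows that $|f'(z)|^{-1}\le C(1-|z|)^{-1}$. Therefore
\[
   \int_\Omega\delta^{-4k}d\om\le C\int_\DD(1-|z|)^{2a-4k}|f'|^{2-4k}\,dS
   \le C\int_\DD(1-|z|)^{2a-8k+4}|f'|^{-2}\,dS .
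\]
By \eqref{E:brennan}, the last integral is finite when $a>4k-2$. Thus
$\om(\{\delta<r\})\le Cr^{4k}$. Now apply Corollary~\ref{C:tests}(2) and
Theorem~\ref{T:suff}. \hfill$\square$

\subsection{Proof of part (2)}
Let $\Omega=\DD\setminus(-1,0]$. The spectrum of the hyperbolic Laplacian
$\lambda^{-2}\Delta$ starts at $\frac14$. Hence $H_V\ge(a-\frac12)^2\lambda^2$ on test
functions, and Assumption~B holds.

The ground state has a positive eigenvalue, so it is a positive supersolution of
$\lambda^{-2}\Delta+a(a-1)$. Away from the pole it therefore dominates a multiple of the
minimal Green function of this operator. That Green function is comparable to $(1-|z|)^a$
near the unit circle. So $\varphi(f(z))\ge c'(1-|z|)^a$.

The square root maps $\Omega$ onto a half-disc. It follows that for small $r$ we have
$1-|f^{-1}|\asymp r^{1/2}$ on the disc with center $r/2$ and radius $r/4$. Hence
$\om(B(0,r))\ge c''r^{a+2}$. If $a<4k-2$, then $I_k(\nu)<\infty$ for the unit mass $\nu$ at
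the tip of the slit. By Theorems~\ref{T:hardy} and~\ref{T:main}, $H_V^k$ is not essentially
self-adjoint. \hfill$\square$

\appendix
\section{Heat semigroups and local estimates}\label{A}

\subsection{The heat semigroup}\label{SS:heat}
Let $\om$ be a positive smooth measure on a Riemannian manifold $M$, complete or not. Let
$P_t$ be the semigroup generated by the Friedrichs extension of the form
$\int|df|^2d\om$ on $C_c^\infty(M)$. It has a smooth symmetric kernel $p_t\ge0$ with
$\int p_t(x,y)\,d\om(y)\le1$. The form domain $\mathcal F$ is invariant under
multiplication by bounded Lipschitz functions. The Davies--Gaffney estimate
$|(P_tf_1,f_2)|\le e^{-\rho^2/4t}\|f_1\|\|f_2\|$ holds when the supports of $f_1$ and $f_2$
are at distance $\rho$. For all this see \cite{Gr}.

\subsection{Domination}
Let $A$ be the Friedrichs extension of $\n^{*_\om}\n+Q$, where $Q\ge0$ is smooth. Then
\begin{equation}\label{E:dom}
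   |e^{-tA}u|\le P_t|u|,\qquad u\in L^2(E,\om).
\end{equation}
This is the semigroup form of Kato's inequality; see \cite{HSU}, and \cite[Ch.~VII]{Gu}
for arbitrary weighted manifolds.

\subsection{Local estimates}\label{SS:local}
Assume (B2), and consider balls $B=B(x,r)$ with $r/\delta(x)$ small enough. For all $q>2$
close to $2$,
\begin{equation}\label{E:sob}
   \Big(\int_B|f|^q\,d\mu\Big)^{2/q}\le C\mu(B)^{\frac2q-1}
   \int_{2B}\big(r^2|df|^2+f^2\big)\,d\mu .
\end{equation}
Also, a positive solution of $(\Delta+V')u=0$ with $|V'|\le C\delta^{-2}$ satisfies
$\sup_Bu\le C'\inf_Bu$. See \cite[Ch.~5]{Sa}. The potential causes no difficulty: if
$|V'|\le ar^{-2}$, then $e^{-at/r^2}u$ is a subsolution and $e^{at/r^2}u$ is a
supersolution of the heat equation, so the two halves of Moser's proof apply.

\subsection{Gaussian bounds}\label{SS:BCS}
Suppose that $v_r(x)=\om(B(x,r))$ satisfies $v_r\le C(r/r')^\gamma v_{r'}$ for $r'\le r$.
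Suppose also that for some $q>2$ with $\gamma(1-2/q)<2$,
\begin{equation}\label{E:GN}
   \big\|fv_r^{\frac12-\frac1q}\big\|_{L^q(\om)}^2
   \le C\int\big(f^2+r^2|df|^2\big)\,d\om,\qquad f\in\mathcal F,\ r>0 .
\end{equation}
Then \eqref{E:gauss} holds. The on-diagonal bound is \cite[Theorem 1.2.1]{BCS}. That
theorem applies to any doubling metric measure space with a self-adjoint semigroup which is
uniformly bounded on $L^1$ and satisfies the Davies--Gaffney estimate. The Gaussian factor
then follows from \cite[Sect.~4.2]{CS}.

\end{document}
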